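\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\allowdisplaybreaks

\begin{document}

\title[Parabolic nonlocal double phase problems]{On the H\"older continuity and Harnack inequalities for parabolic nonlocal double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study locally bounded weak solutions of parabolic equations modelled on
$$
\partial_tu+\mathrm{P.V.}\int_{\R^n}\left(\frac{|u(x)-u(y)|^{p-2}}{|x-y|^{n+s_1p}}+a(x,y,t)\frac{|u(x)-u(y)|^{q-2}}{|x-y|^{n+s_2q}}\right)(u(x)-u(y))\,dy=0,
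$$
where $a\ge0$ is $\alpha$-H\"older continuous in space and only measurable in time. For all $1<p\le q<\infty$ and $s_1,s_2\in(0,1)$, we show that the solutions are continuous for every such coefficient if and only if $s_2q\le s_1p+\alpha$. In this range they are H\"older continuous as soon as their tails are integrable in time to a power larger than one. For $p>2n/(n+s_1)$ we prove an intrinsic weak Harnack inequality, and also an intrinsic Harnack inequality if $s_1p\le s_2q$. The estimates extend to Orlicz growth, and the H\"older estimate to variable exponents.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In this paper we consider the nonlocal parabolic equation
\begin{equation}
\label{main}
\partial_tu(x,t)+\mathrm{P.V.}\int_{\R^n}g\big(x,y,t,u(x,t)-u(y,t)\big)\frac{dy}{|x-y|^n}=0\quad\text{in }\Omega\times I
\end{equation}
with the double phase nonlinearity
\begin{equation}
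\label{dp}
g(x,y,t,\xi)=K_1(x,y,t)\frac{|\xi|^{p-2}\xi}{|x-y|^{s_1p}}+a(x,y,t)K_2(x,y,t)\frac{|\xi|^{q-2}\xi}{|x-y|^{s_2q}},
\end{equation}
where
\begin{equation}
\label{exp}
1<p\le q<\infty,\qquad s_1,s_2\in(0,1).
\end{equation}
Here $I$ is an open interval and $\Omega\subset\R^n$, $n\ge1$, is open. Since the results are local, we assume $\operatorname{diam}\Omega\le1$. The functions $K_1,K_2,a$ are Borel on $\R^n\times\R^n\times I$ and symmetric in $(x,y)$. For some $\Lambda\ge1$ and $\alpha\in[0,1]$ they satisfy
\begin{equation}
\label{a}
\begin{gathered}
\Lambda^{-1}\le K_1,K_2\le\Lambda,\qquad 0\le a\le\Lambda,\\
|a(x,y,t)-a(x',y',t)|\le\Lambda\big(|x-x'|+|y-y'|\big)^\alpha .
\end{gathered}
\end{equation}
No regularity in time is required, and for $\alpha=0$ none is required in space. The growth and the order of the operator both change where $a$ vanishes. We shall see that continuity of solutions is decided by the gap condition
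\begin{equation}
\label{gap}
s_2q\le s_1p+\alpha .
\end{equation}

The stationary problem has been studied extensively. Bounded minimizers of the local functional $\int|\nabla u|^p+a(x)|\nabla u|^q\,dx$ are H\"older continuous and satisfy the Harnack inequality when $q\le p+\alpha$ \cite{CM15,BCM15}. De Filippis and Palatucci \cite{DP19} introduced the nonlocal model. Byun, Ok and Song \cite{BOS22} proved H\"older continuity of its bounded weak solutions under \eqref{gap} in the case $s_1\le s_2$, and Fang and Zhang \cite{FZ24} obtained weak Harnack inequalities. Examples with a Lavrentiev gap were built by Balci \cite{Bal23}. We refer to \cite{BKO,CKW} for nonlocal equations with Orlicz growth and to \cite{CK,Ok} for variable exponents.

For parabolic equations with a single growth exponent the theory is also well developed. In the linear case, H\"older estimates are due to Caffarelli, Chan and Vasseur \cite{CCV11}, and the Harnack inequality with time-integrated tails to Kassmann and Weidner \cite{KW24}. For the fractional $p$-Laplacian with measurable kernels, H\"older continuity was shown by Liao \cite{Lia24a} and by Adimurthi, Prasad and Tewary \cite{APT}. The assumption on the tails was relaxed in \cite{BK24,Lia24b}, and further operators with $p$-growth are treated by Kumagai, Wang and Zhang \cite{KWZ}. Recently Prasad \cite{Pra26} proved an intrinsic Harnack inequality for $p>2$; see also \cite{Lia26}.

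Much less is known for the parabolic double phase equation. Prasad and Tewary \cite{PT} proved local boundedness of variational solutions. Giacomoni, Kumar and Sreenadh \cite{GKS} obtained space-time H\"older estimates with explicit exponents for $p\ge2$ and $s_2q\le s_1p$, and spatial estimates for some larger gaps. Their proof uses difference quotients, and it requires $a$ to be independent of time and locally translation invariant, so the phase cannot change from one point to another. For the local equation, Kim, Moring and S\"arki\"o \cite{KMS} proved H\"older continuity when $2\le p<q\le p+\alpha$ and $a$ is H\"older continuous in both space and time. As far as we know, the parabolic counterpart of \cite{BOS22} has remained open, and so has the Harnack inequality for \eqref{main}, \eqref{dp}.

Our aim is to settle these two questions. The usual intrinsic scaling arguments treat degenerate and singular equations by different methods. If $p<2<q$ and $a$ is rough in time, however, the equation may pass from one type to the other on every time interval. We avoid the distinction as follows. The nonlocal Caccioppoli inequality contains a term of favourable sign, first exploited in \cite{CCV11,Coz17}. Following Fang and Zhang \cite{FZ24}, we combine this term with a growth function frozen on a ball, in order to expand positivity without a logarithmic estimate. We then measure time by the integral of the frozen function. In this time variable the favourable term acts as a source, and it forces the set where $u$ lies below a barrier of height $\delta k$ to have relative measure at most $C\exp(-c\delta^{1-p})$. The change of type costs only a power of $\delta$ in the De Giorgi iteration, so one argument covers all exponents.

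To state the results we need two quantities. The tail of a function $v$ with respect to a ball $B=B_r(x_0)$ is
\begin{equation}
\label{tail}
\Tail(v;B)(t):=\sup_{x\in B_{r/2}(x_0)}\int_{\R^n\setminus B}g\big(x,y,t,|v(y,t)|\big)\frac{dy}{|x-y|^n}.
\end{equation}
The intrinsic length of a time interval, at radius $r$ and level $k>0$, is
\begin{equation}
\label{clock}
\cT_{r,k}(t_1,t_2):=\int_{t_1}^{t_2}\left(\frac{k^{p-2}}{r^{s_1p}}+a(x_0,x_0,t)\frac{k^{q-2}}{r^{s_2q}}\right)dt .
\end{equation}
Weak solutions and supersolutions are defined in Definition \ref{def}. They are locally bounded by definition, and their tails are locally integrable in time. Our first result is the following.

\begin{theorem}[H\"older continuity]
\label{Thm1}
Assume \eqref{dp}--\eqref{gap}. Then every weak solution $u$ of \eqref{main} has a continuous representative in $\Omega\times I$. If, for some $m>1$, $\Tail(1+|u|;B)\in L^m_{\rm loc}(I)$ for all balls $B\Subset\Omega$, then $u$ is locally H\"older continuous in $\Omega\times I$.
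\end{theorem}

The gap condition cannot be weakened for any choice of the parameters.

\begin{theorem}[Sharpness]
\label{Thm2}
Let $n\ge1$, $\alpha\in[0,1]$, and suppose that \eqref{exp} holds with $s_2q>s_1p+\alpha$. Then there are a coefficient $a$ satisfying \eqref{a} and a weak solution $u$ of \eqref{main}, \eqref{dp}, with $K_1=K_2=1$ and $|u|\le1$ in $\R^n\times I$, such that $u$ is essentially discontinuous at a point of $\Omega\times I$.
\end{theorem}

\begin{remark}
If $s_1p>n$, stationary solutions are continuous by the Sobolev embedding, whatever the gap is. In that range Theorem \ref{Thm2} describes a purely parabolic phenomenon.
\end{remark}

We turn to the Harnack type estimates. In the next two theorems $M\ge1$, and $\mathbf{data}$ stands for $n,p,q,s_1,s_2,\alpha,\Lambda,M$.

\begin{theorem}[Weak Harnack inequality]
\label{Thm3}
Assume \eqref{dp}--\eqref{gap} and $p>\frac{2n}{n+s_1}$, and let $\epsilon\in(0,1)$. There is $\theta_0=\theta_0(\mathbf{data},\epsilon)>0$, and for each $\theta\in(0,\theta_0]$ there is $C=C(\mathbf{data},\epsilon,\theta)$, with the following property. Let $u$ be a weak supersolution of \eqref{main} with $0\le u\le M$ in $B_{4r}(x_0)\times[t_0,t_+]\Subset\Omega\times I$. If
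$$
k:=\left(\fint_{B_r(x_0)}u(x,t_0)^\epsilon\,dx\right)^{1/\epsilon}>0\qquad\text{and}\qquad\theta\le\cT_{r,k}(t_0,t_+)\le\theta_0,
$$
then
$$
k\le C\inf_{B_r(x_0)}u(\cdot,t_+)+C\int_{t_0}^{t_+}\Tail\big(u_-;B_{4r}(x_0)\big)\,dt .
$$
\end{theorem}

\begin{theorem}[Harnack inequality]
\label{Thm4}
Assume \eqref{dp}--\eqref{gap}, $p>\frac{2n}{n+s_1}$ and $s_1p\le s_2q$. There is $\theta_0=\theta_0(\mathbf{data})>0$, and for each $\theta\in(0,\theta_0]$ there is $C=C(\mathbf{data},\theta)$, with the following property. Let $t_-<t_0<t_+$, and let $u$ be a weak solution of \eqref{main} with $u\ge0$ in $B_{4r}(x_0)\times[t_-,t_+]\Subset\Omega\times I$ and $u\le M$ in $\R^n\times[t_-,t_+]$. If $k:=u(x_0,t_0)>0$,
$$
\cT_{r,k}(t_-,t_0)=1\qquad\text{and}\qquad\theta\le\cT_{r,k}(t_0,t_+)\le\theta_0,
$$
then
$$
u(x_0,t_0)\le C\inf_{B_r(x_0)}u(\cdot,t_+)+C\int_{t_-}^{t_+}\Tail\big(u_-;B_{4r}(x_0)\big)\,dt .
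$$
\end{theorem}

\begin{remark}
The number $2n/(n+s_1)$ is the critical exponent for the existence of fundamental solutions when $a\equiv0$; see \cite{Vaz21}. The condition $s_1p\le s_2q$ and the global upper bound in Theorem \ref{Thm4} serve only to compare the tails seen from two nearby points. Our constants are not stable as the orders tend to one.
\end{remark}

The proofs use only four properties of $g$. They are listed as (H1)--(H4) in Section \ref{sec2}, in terms of an order $\sigma>0$ and the frozen function $h_B$ defined in \eqref{h}.

\begin{theorem}[General growth]
\label{Thm5}
Theorem \ref{Thm1} holds for every $g$ satisfying {\rm(H1)} and {\rm(H2)}. If $\sigma>n(2-p)$, then Theorem \ref{Thm3} holds under {\rm(H1)--(H3)} and Theorem \ref{Thm4} holds under {\rm(H1)--(H4)}, with
$$
\cT_{r,k}(t_1,t_2)=\frac1k\int_{t_1}^{t_2}h_{B_r(x_0)}(t,k)\,dt\qquad\text{and}\qquad\mathbf{data}=(n,p,q,\sigma,\sigma',\Lambda).
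$$
\end{theorem}

By Lemma \ref{lem-ex}, this gives the three estimates for parabolic equations with fractional Orlicz growth, with Harnack constants independent of $M$. It also gives H\"older continuity for variable exponents and orders that are log-H\"older continuous in space and measurable in time.

Section \ref{sec2} contains the structure conditions and some auxiliary lemmas. We derive the energy estimates in Section \ref{sec3} and use them in Section \ref{sec4} to expand positivity. Theorems \ref{Thm1}, \ref{Thm3}, \ref{Thm4} and \ref{Thm5} are proved in Section \ref{sec5}, and Theorem \ref{Thm2} in Section \ref{sec6}.

\section{Preliminaries}
\label{sec2}

For a ball $B=B_r(z)$ we write $\lambda B=B_{\lambda r}(z)$. We set $v_\pm=\max\{\pm v,0\}$,
$$
Dv(x,y)=v(x)-v(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^n},\qquad G(x,y,t,\xi)=\xi\,g(x,y,t,\xi),
$$
and we often omit the variables $x,y,t$. Suprema and infima of measurable functions are essential ones, except in \eqref{h}. The letters $c,C$ denote positive constants which, unless stated otherwise, depend only on $\mathbf{data}=(n,p,q,\sigma,\sigma',\Lambda)$.

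From now on $g(x,y,t,\xi)$, $x\ne y$, is a Borel function which is symmetric in $(x,y)$, odd in $\xi$ and positive for $\xi>0$. Fix $\sigma,\sigma'>0$, $\Lambda\ge1$ and $M\in[1,\infty]$. For a ball $B\subset\Omega$ of radius $r$ put
\begin{equation}
\label{h}
h_B(t,k):=\inf_{x,y\in B,\ x\ne y}\left(\frac{|x-y|}{2r}\right)^\sigma g(x,y,t,k).
\end{equation}
This function is Lebesgue measurable in $t$, because its strict sublevel sets are projections of Borel sets. In the following conditions, $t\in I$ and the ball $B\subset\Omega$ of radius $r$ are arbitrary.

\begin{itemize}
\item[(H1)] For some $1<p\le q<\infty$ and all $\lambda\ge1$, $\xi>0$,
$$\lambda^{p-1}g(\xi)\le g(\lambda\xi)\le\lambda^{q-1}g(\xi).$$
\item[(H2)] We have $h_B(t,1)\ge\Lambda^{-1}$, and for $r\le k\le M$,
\begin{equation}
\label{up}
g(x,y,t,\ell k)\le\Lambda\,\ell^{\sigma'-1}h_B(t,k)\qquad\text{if }x,y\in B,\quad\ell=\frac{|x-y|}{2r}.
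\end{equation}
\item[(H3)] For all $0<k\le M$, inequality \eqref{up} holds and
$$\int_{\R^n\setminus B}g(x,y,t,k)\frac{dy}{|x-y|^n}\le\Lambda h_B(t,k)\qquad\text{if }x\in\tfrac12B.$$
\item[(H4)] For all $0<k\le M$, $x,x'\in\frac12B$ and $y\notin B$, we have $g(x,y,t,k)\le\Lambda g(x',y,t,k)$.
\end{itemize}

Condition (H2) is a nonlocal relative of the condition (A1-$n$) of \cite{HHT17}. We assume (H1) and (H2) until the end of Section \ref{sec5}. A level $k$ is called \emph{admissible} for $B$ if $r\le k\le M$, or if $0<k\le M$ and (H3) is assumed. The function $h_B$ inherits (H1). Hence the inequalities in (H2)--(H4) persist, with a larger $\Lambda$, when $k$ is changed by a bounded factor. We use this without further mention. In particular, $M$ can be replaced by any larger finite number.

By (H1), $g$ is continuous and increasing in $\xi$. For $\xi,\xi'\ge0$ and $\eta\in(0,1]$ we have
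\begin{equation}
\label{young}
g(\xi+\xi')\le2^{q-1}\big(g(\xi)+g(\xi')\big),\qquad g(\xi)\xi'\le\eta^{p-1}G(\xi')+\eta^{-1}G(\xi);
\end{equation}
for the second inequality distinguish whether $\xi\le\eta\xi'$ or not. Since $G(\xi/2)\le\int_0^\xi g\le G(\xi)$, Jensen's inequality holds for $G$ up to a constant factor. The same is true for $k\mapsto kh_B(t,k)$.

\begin{lemma}
\label{lem-h}
Let $B'\subset B\subset\Omega$ be balls of radii $r'$ and $r$, and let $x,y\in B$. For every $k>0$,
\begin{equation}
\label{low}
g(x,y,t,k)\ge\left(\frac{2r}{|x-y|}\right)^\sigma h_B(t,k),\qquad h_{B'}(t,k)\ge\left(\frac r{r'}\right)^\sigma h_B(t,k).
\end{equation}
If $k$ is admissible for $B$, then
\begin{equation}
\label{up2}
g(x,y,t,k)\le C\left(\frac{r}{|x-y|}\right)^qh_B(t,k),\qquad h_{B'}(t,k)\le C\left(\frac r{r'}\right)^qh_B(t,k),
\end{equation}
and
\begin{equation}
\label{cut}
\int_BG\Big(x,y,t,\frac{k|x-y|}{r}\Big)\frac{dy}{|x-y|^n}\le Ckh_B(t,k).
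\end{equation}
\end{lemma}

\begin{proof}
The definition \eqref{h} gives \eqref{low}. The first bound in \eqref{up2} follows from \eqref{up} and $g(k)\le\ell^{1-q}g(\ell k)$. The second follows by choosing $x,y\in B'$ with $|x-y|=r'$. Finally, \eqref{up} gives $G(2\ell k)\le C\ell^{\sigma'}kh_B(t,k)$, and integration yields \eqref{cut}.
\end{proof}

\begin{definition}
\label{def}
A measurable function $u$ on $\R^n\times I$ is a weak supersolution of \eqref{main} if the following hold.
\begin{itemize}
\item[(i)] $u\in L^\infty_{\rm loc}(\Omega\times I)\cap C(I;L^2_{\rm loc}(\Omega))$.
\item[(ii)] For every ball $B\Subset\Omega$, the functions $\iint_{B\times B}G(Du)\,d\mu$ and $\Tail(1+|u|;B)$ belong to $L^1_{\rm loc}(I)$.
\item[(iii)] For every nonnegative $\varphi\in C_c^\infty(\Omega\times I)$,
$$
-\int_I\int_\Omega u\,\partial_t\varphi\,dx\,dt+\frac12\int_I\iint_{\R^n\times\R^n}g(Du)\,D\varphi\,d\mu\,dt\ge0 .
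$$
\end{itemize}
It is a weak solution if both $u$ and $-u$ are weak supersolutions.
\end{definition}

By \eqref{low},
\begin{equation}
\label{hint}
h_B(t,1)\le C\,\Tail\big(1;\tfrac12B\big)(t),
\end{equation}
so $h_B(\cdot,k)$ is locally integrable. Together with \eqref{young} and \eqref{cut}, this shows that the integrals in (iii) converge.

\begin{lemma}
\label{lem-ex}
The structure conditions hold in the following cases, with a suitable $\Lambda$. Below, $K_1$ is as in \eqref{a}.
\begin{itemize}
\item[(a)] Assume \eqref{dp}--\eqref{gap} and $M<\infty$. Then {\rm(H1)--(H3)} hold with $\sigma=s_1p$, and {\rm(H4)} holds if $s_1p\le s_2q$. For $0<k\le M$, the function $h_{B_r(x_0)}(t,k)/k$ is comparable with the integrand in \eqref{clock}.
\item[(b)] Let $g=K_1|x-y|^{-s}g_0(\xi|x-y|^{-s})$, where $s\in(0,1)$ and $g_0=g_0(\xi)$ is odd, positive for $\xi>0$ and satisfies {\rm(H1)}. Then {\rm(H1)--(H4)} hold with $\sigma=sp$ and $M=\infty$.
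\item[(c)] Let $g=K_1|\xi|^{\mathsf p-2}\xi\,|x-y|^{-\mathsf s\mathsf p}$, with symmetric Borel functions $\mathsf p(x,y,t)\in[p,q]$ and $\mathsf s(x,y,t)\in[s_-,s_+]\subset(0,1)$. Suppose that, for each $t$, their oscillations over $B_r\times B_r$ are at most $C/\log(1/r)$ whenever $B_r\subset\Omega$. Then {\rm(H1)} and {\rm(H2)} hold for $M<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (H1) and the lower bound for $h_B(t,1)$ are clear in all cases.

(a) Let $B=B_r(x_0)$, $k\le M$, $\sigma'=\min\{(1-s_1)p,(1-s_2)q\}$ and
$$
\bar h=k^{p-1}r^{-s_1p}+a(x_0,x_0,t)k^{q-1}r^{-s_2q}.
$$
For $x,y\in B$, \eqref{a} and \eqref{gap} give
$$
|a(x,y,t)-a(x_0,x_0,t)|\,k^{q-1}r^{-s_2q}\le CM^{q-p}k^{p-1}r^{-s_1p}.
$$
Therefore $g(\ell k)\le C\ell^{\sigma'-1}\bar h$, and $h_B\ge c\bar h$ if $s_2q\ge s_1p$. If $s_2q<s_1p$, the second term of $\bar h$ is bounded by a multiple of the first, so again $h_B\ge c\bar h$. This proves \eqref{up} and the comparability.

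For $x\in\frac12B$, $y\notin B$ and $d=|x-y|$ we have $a(x,y,t)\le a(x_0,x_0,t)+C\min\{1,d\}^\alpha$. Moreover $d^{\alpha-s_2q}\le d^{-s_1p}$ for $d\le1$. Integration gives the second part of (H3). If $s_1p\le s_2q$, then $\min\{1,d\}^\alpha d^{-s_2q}\le d^{-s_1p}$ for all $d>0$. Since $|a(x,y,t)-a(x',y,t)|\le C\min\{1,d\}^\alpha$ for $x'\in\frac12B$, we get (H4).

(b) By (H1), $h_B(t,k)$ is comparable with $r^{-s}g_0(kr^{-s})$, and \eqref{up} holds with $\sigma'=(1-s)p$. Also $g(x,y,t,k)\le C(r/|x-y|)^{sp}h_B(t,k)$ for $|x-y|\ge r/2$, which gives (H3). Condition (H4) is immediate.

(c) For $r\le k\le M$, the quantity $k^{\mathsf p-1}(2r)^{-\mathsf s\mathsf p}$ varies by a bounded factor over $B\times B$. This gives \eqref{up} with $\sigma=s_-p$ and $\sigma'=(1-s_+)p$.
\end{proof}

As $g$ is rough in time, mollification in time need not preserve finite energy. We mollify in space instead, as Bul\'i\v cek, Gwiazda and Skrzeczkowski \cite{BGS21} did for local equations. Let $\eta_\varepsilon$ be a standard even mollifier and $v^\varepsilon=v*\eta_\varepsilon$. The next lemma is a nonlocal form of a known estimate; compare \cite{ELM04}.

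\begin{lemma}
\label{lem-mol}
Let $B'\Subset B''\subset\Omega$ be balls and let $v$ be bounded in $B''$. For all $t\in I$ and all small $\varepsilon$,
$$
\iint_{B'\times B'}G(Dv^\varepsilon)\,d\mu\le C\iint_{B''\times B''}G(Dv)\,d\mu+Ch_{B''}(t,1),
$$
where $C$ also depends on the balls and on $\sup_{B''}|v|$, but not on $t$ or $\varepsilon$.
\end{lemma}

\begin{proof}
Put $V(x,y)=|Dv(x,y)|+|x-y|$. By \eqref{young} and \eqref{cut}, the integral of $G(V)$ over $B''\times B''$ is bounded by the right-hand side. Let $d=|x-y|$ and $\varepsilon<d_0:=\frac12\operatorname{dist}(B',\partial B'')$. The pairs with $d\ge d_0$ contribute at most $Ch_{B''}(t,1)$, by \eqref{up2}.

Suppose $\varepsilon\le d<d_0$. For $|z|<\varepsilon$, the points $x,y,x-z,y-z$ lie in $B_{2d}(x)\subset B''$. The level $k=V(x-z,y-z)\ge d$ is admissible for this ball, up to a bounded factor. So \eqref{up2} and \eqref{low} give $G(x,y,t,k)\le CG(x-z,y-z,t,k)$. By Jensen's inequality,
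$$
G(x,y,t,Dv^\varepsilon)\le C\int\eta_\varepsilon(z)\,G\big(x-z,y-z,t,V(x-z,y-z)\big)\,dz .
$$
We integrate this and use the translation invariance of $\mu$.

For the remaining pairs let $B_x=B_{2\varepsilon}(x)$ and $k(x)=\fint_{B_x}\fint_{B_x}V\ge c\varepsilon$. If $d<\varepsilon$, then $|Dv^\varepsilon(x,y)|\le Ck(x)d/\varepsilon$. By \eqref{cut}, Jensen's inequality and \eqref{low},
$$
\int_{B_\varepsilon(x)}G(Dv^\varepsilon)\frac{dy}{|x-y|^n}\le Ck(x)h_{B_x}(t,k(x))\le C\varepsilon^{-n}\iint_{B_x\times B_x}G(V)\,d\mu .
$$
Integration in $x\in B'$ finishes the proof.
\end{proof}

\begin{lemma}[{\cite[Lemma 7.1]{Giu03}}]
\label{lem-it}
Let $Y_j\ge0$ satisfy $Y_{j+1}\le KL^jY_j^{1+\kappa}$, where $K,\kappa>0$ and $L>1$. If $Y_0\le K^{-1/\kappa}L^{-1/\kappa^2}$, then $Y_j\to0$.
\end{lemma}

\section{Energy estimates}
\label{sec3}

We first show that nonlinear functions of $u$ may be used as test functions.

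\begin{lemma}
\label{lem-chain}
Let $u$ be a weak supersolution and $[t_1,t_2]\subset I$. Let $\Phi\in C^1(\R)$ have a nonnegative Lipschitz derivative, and let $\zeta(x)\ge0$ be Lipschitz with compact support in $\Omega$. Let $\psi(x,t)$ be bounded, uniformly Lipschitz in $x$ and absolutely continuous in $t$, with $\sup_x|\partial_t\psi|\in L^1(t_1,t_2)$. Then $F=\Phi'(u-\psi)\zeta$ satisfies
$$
\int\Phi(u-\psi)\zeta\,dx\,\bigg|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int F\,\partial_t\psi\,dx\,dt+\frac12\int_{t_1}^{t_2}\!\!\iint g(Du)\,DF\,d\mu\,dt\ge0 .
$$
\end{lemma}

\begin{proof}
The claim is linear in $\zeta$, so we may assume that $\zeta$ is supported in a ball $B$ with $5B\Subset\Omega$. For $x\in B$ and small $\varepsilon$ set
$$
f_\varepsilon(x,t)=\frac12\iint g(Du)\,D[\eta_\varepsilon(x-\cdot)]\,d\mu .
$$
By Definition \ref{def}, the function $t\mapsto u^\varepsilon(x,t)+\int_{t_1}^tf_\varepsilon(x,t')\,dt'$ is continuous and nondecreasing. The chain rule for continuous functions of bounded variation gives
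$$
\Phi(u^\varepsilon-\psi)\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\Phi'(u^\varepsilon-\psi)(\partial_t\psi+f_\varepsilon)\,dt\ge0 .
$$
Multiply by $\zeta$ and integrate. With $F_\varepsilon=\Phi'(u^\varepsilon-\psi)\zeta$, Fubini's theorem yields
$$
\int F_\varepsilon f_\varepsilon\,dx=\frac12\iint g(Du)\,D[(F_\varepsilon)^\varepsilon]\,d\mu .
$$
The other terms converge as $\varepsilon\to0$. It thus remains to prove that $\int_{t_1}^{t_2}\iint g(Du)DR_\varepsilon\,d\mu\,dt\to0$ along a sequence, where $R_\varepsilon=(F_\varepsilon)^\varepsilon-F$.

The functions $R_\varepsilon$ are uniformly bounded, vanish outside $\frac32B$, and tend to zero a.e. along a sequence. Outside $3B\times3B$ we use dominated convergence and the integrability of $\Tail(1+|u|;3B)$. On $4B\times4B$ we have $|DF_\varepsilon|\le C(|Du^\varepsilon|+|x-y|)$, and likewise for $F$. Two applications of Lemma \ref{lem-mol} therefore show that $\int_{t_1}^{t_2}\iint_{3B\times3B}G(DR_\varepsilon)\,d\mu\,dt$ is bounded independently of $\varepsilon$. By \eqref{young}, for $\eta\in(0,1)$,
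$$
\big(|g(Du)DR_\varepsilon|-\eta^{p-1}G(DR_\varepsilon)\big)_+\le\eta^{-1}G(Du).
$$
We apply dominated convergence to the left-hand side and then let $\eta\to0$.
\end{proof}

In the rest of this section and in Section \ref{sec4} we work in the following setting. We fix $B=B_r(z)$ with $2B\Subset\Omega$, a level $k$ admissible for $2B$, and a weak supersolution $u$ with
$$
u\ge0\quad\text{in }2B\times[t_1,t_2].
$$
We write
$$
h=h_{2B},\qquad\gamma(t)=\frac{h(t,k)}k,\qquad\tau(t,t')=\int_t^{t'}\gamma ,\qquad\phi(x)=\min\Big\{1,\Big(2-\frac{2|x-z|}r\Big)_+\Big\}.
$$
Thus $\phi=1$ in $\frac12B$ and $\phi=0$ outside $B$. For $l>0$, the source produced by the values of $u$ above $l$ is
$$
S_l(t)=\inf_{x\in B}\int_{\R^n}g\big(x,y,t,(u(y,t)-l)_+\big)\frac{dy}{|x-y|^n}.
$$
By \eqref{low},
\begin{equation}
\label{S}
S_l(t)\ge c\fint_{2B}h\big(t,(u-l)_+\big)\,dy .
\end{equation}
As in \cite{CCV11}, we truncate by a barrier rather than by a constant.

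\begin{lemma}
\label{lem-cacc}
Let $\delta\in(0,1]$ and $\psi=\delta k\chi(t)\phi(x)-\beta(t)$, where $\chi$ and $\beta$ are absolutely continuous, $0\le\chi\le1$ and $\beta\ge0$. Then $w=(\psi-u)_+\mathbf 1_B$ satisfies
\begin{align*}
&\frac12\int_Bw^2dx\,\bigg|_{t_1}^{t_2}+c\int_{t_1}^{t_2}\!\!\iint_{2B\times2B}G(Dw)\,d\mu\,dt+c\int_{t_1}^{t_2}\!\!\int_Bw\,S_{\delta k}\,dx\,dt\\
&\quad\le\int_{t_1}^{t_2}\!\!\int_Bw\,\big(\partial_t\psi+C\,\Tail(\delta k;2B)+C\,\Tail(u_-;2B)\big)\,dx\,dt\\
&\qquad+C\delta^pk^2\int_{t_1}^{t_2}\gamma\,|\{w(\cdot,t)>0\}|\,dt .
\end{align*}
\end{lemma}

\begin{proof}
Note that $(\psi-u)_+=0$ in $2B\setminus B$. Apply Lemma \ref{lem-chain} with $\Phi(\xi)=-\frac12\xi_-^2$ and a cut-off $\zeta$ which is supported in $2B$ and equals one in $B$. Then $F=w$, and it remains to bound $-g(Du)Dw$ from below. By symmetry we consider only pairs with $w(x)>w(y)$.

Suppose $y\in2B$. Put $Z=(u-\psi)_+(y)$ and $W=Dw+Z$, so that $-Du=W-D\psi$. If $W\ge2|D\psi|$, then $g(W-D\psi)\ge2^{1-q}g(W)$. If $W<2|D\psi|$, then $g(W-D\psi)Dw\ge-2G(D\psi)$ and $2^{1-q}g(W)Dw\le2G(D\psi)$. Moreover $g(W)\ge\frac12(g(Dw)+g(Z))$, and $Dw=w(x)$ when $Z>0$. So in both cases
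\begin{equation}
\label{pt}
-g(Du)Dw\ge2^{-q}\big(G(Dw)+g(Z)w(x)\big)-4G(D\psi).
\end{equation}
Here $Z\ge(u(y)-\delta k)_+$. By (H1) and \eqref{cut},
$$
\int_{2B}G(D\psi)\frac{dy}{|x-y|^n}\le C\delta^pk^2\gamma .
$$

Suppose $y\notin2B$. Since $u(x)\le\delta k$, \eqref{young} gives
$$
-g(Du)Dw\ge\Big(g\big((u(y)-\delta k)_+\big)-Cg(\delta k)-Cg(u_-(y))\Big)w(x).
$$
Integrating these inequalities proves the lemma.
\end{proof}

The second estimate comes from a negative power of the solution, as in Moser's method. It will be used only for the Harnack type inequalities. For $\kappa\in(0,\frac12)$ and $\lambda>0$ let
$$
\Phi_\lambda(\xi)=\int_0^\xi(\eta^{-\kappa}-\lambda^{-\kappa})_+\,d\eta .
$$
A direct computation shows that
\begin{equation}
\label{Phi}
\kappa\min\{\xi,\lambda\}^{1-\kappa}\le\Phi_\lambda(\xi)\le2\min\{\xi,\lambda\}^{1-\kappa}.
\end{equation}

\begin{lemma}
\label{lem-flux}
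Assume {\rm(H3)} and $u\le M$ in $2B\times[t_1,t_2]$, and put $U=u+k$. Let $0\le\zeta\le1$ vanish outside $B$ and have Lipschitz constant at most $K/r$, with $K\ge1$. Then
\begin{align*}
\int_B\Phi_\lambda(U)\zeta^qdx\,\bigg|_{t_1}^{t_2}&\ge c\lambda^{-\kappa}\int_{t_1}^{t_2}\!\!\iint_{P_\lambda(t)}g(x,y,t,\lambda)\,\zeta(y)^q\,d\mu\,dt\\
&\quad-CK^qk^{-\kappa}|B|\int_{t_1}^{t_2}\Big(\fint_{2B}h(t,U)\,dx+\Tail(u_-;2B)\Big)dt,
\end{align*}
where $P_\lambda(t)=\{(x,y)\in B\times B:U(x,t)\ge\lambda,\ U(y,t)\le\lambda/2\}$, and $c,C$ also depend on $\kappa$.
\end{lemma}

\begin{proof}
Since $U\ge k$ in $2B$, we may modify $\Phi_\lambda$ below $k$ and apply Lemma \ref{lem-chain} with $F=\Phi_\lambda'(U)\zeta^q$. Let $x,y\in2B$ with $X:=U(x)\ge Y:=U(y)$. Then $-g(Du)DF=A_1-A_2$, where
\begin{align*}
A_1&=g(X-Y)\big(\Phi_\lambda'(Y)-\Phi_\lambda'(X)\big)\zeta(y)^q\ge0,\\
A_2&=g(X-Y)\Phi'_\lambda(X)\big(\zeta(x)^q-\zeta(y)^q\big).
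\end{align*}
We claim that
\begin{equation}
\label{A2}
A_2\le\tfrac12A_1+CX^{-1-\kappa}G(XD\zeta).
\end{equation}
We may assume $X<\lambda$ and $D\zeta>0$, since otherwise $A_2\le0$. Then
$$
A_1\ge\kappa X^{-1-\kappa}G(X-Y)\zeta(y)^q,\qquad A_2\le qX^{-\kappa}g(X-Y)\zeta(x)^{q-1}D\zeta .
$$
Let $C_1=2^{q+1}q/\kappa$. If $(X-Y)\zeta(x)>C_1XD\zeta$, then $\zeta(x)>2D\zeta$, hence $\zeta(x)\le2\zeta(y)$, and $A_2\le A_1/2$. Otherwise (H1) gives
$$
g(X-Y)\zeta(x)^{q-1}\le g\big((X-Y)\zeta(x)\big)\le Cg(XD\zeta).
$$
This proves \eqref{A2}. By \eqref{cut} at the level $U(x)$, the integral of the last term of \eqref{A2} against $|x-y|^{-n}dy$ is at most $CK^qk^{-\kappa}h(t,U(x))$. On $P_\lambda(t)$ we have $A_1\ge c\lambda^{-\kappa}g(\lambda)\zeta(y)^q$.

Finally, for $x\in B$ and $y\notin2B$,
$$
g(Du)DF\le Ck^{-\kappa}\big(g(U(x))+g(u_-(y))\big),
$$
and we integrate in $y$ by means of (H3).
\end{proof}

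\section{Towards H\"older and Harnack estimates: expansion of positivity}
\label{sec4}

We keep the setting of Section \ref{sec3}. We assume in addition that $\tau(t_1,t_2)\le1$ and that, on $[t_1,t_2]$,
\begin{equation}
\label{T}
\Tail(k;2B)\le A\,h(t,k)+f(t),\qquad\Tail(u_-;2B)\le\varepsilon\,h(t,k)+f(t).
\end{equation}
Here $A\ge1$, $\varepsilon\in[0,1]$, and $f\ge0$ is integrable. In this section the constants may also depend on $A$.

The amount of positivity at time $t$ is measured by the continuous function
$$
\cM(t)=\frac1{k^2}\fint_B\Big((k\phi)^2-\big(k\phi-u(\cdot,t)\big)_+^2\Big)dx .
$$
For every $\eta\in(0,1]$ it satisfies
\begin{equation}
\label{M}
\fint_B\phi^2\,\mathbf 1_{\{u(\cdot,t)\ge k\}}\,dx\le\cM(t)\le2\eta+\frac{|B\cap\{u(\cdot,t)\ge\eta k\}|}{|B|}.
\end{equation}
The first lemma says that $\cM$ persists for a short intrinsic time and that the source makes it grow.

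\begin{lemma}
\label{lem-M}
For $t_1\le t'<t''\le t_2$,
$$
\cM(t'')\ge\cM(t')+\frac ck\int_{t'}^{t''}(2^{-n}-\cM)_+\,S_k\,dt-C\tau(t',t'')-\frac Ck\int_{t'}^{t''}f\,dt .
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-cacc} on $[t',t'']$ with $\psi=k\phi$, and divide by $k^2|B|$. On the right-hand side use $w\le k$ and \eqref{T}. On the left-hand side use
$$
\fint_Bw\,dx\ge\frac1k\fint_Bw^2dx\ge k(2^{-n}-\cM).\qedhere
$$
\end{proof}

Next comes a De Giorgi type lemma whose threshold is a power of $\delta$. Let $C_0$ be twice the constant $C$ of Lemma \ref{lem-cacc}. For $\delta\in(0,1]$ and $\bar\theta=\tau(t_1,t_2)$ we define, on $2B\times[t_1,t_2]$,
\begin{equation}
\label{v}
v=\frac{\tau(t_1,t)}{\bar\theta}\,\phi(x)-\frac1{\delta k}\Big(u+C_0\int_{t_1}^tf\Big),\qquad v_l=(v-l)_+,\qquad d\fm=\gamma(t)\frac{dx\,dt}{|B|}.
\end{equation}
Then $v\le1$, and $v\le0$ outside $B$ and at time $t_1$. For $l\ge0$, the function $\delta kv_l$ is of the form considered in Lemma \ref{lem-cacc}. We have $\Tail(\delta k;2B)\le\delta^{p-1}\Tail(k;2B)$, and the term $-C_0f$ in $\partial_t\psi$ absorbs both occurrences of $f$ in \eqref{T}. (This way of treating integrable tails comes from \cite{KW24}; see also \cite{Lia24b}.) Furthermore, by (H1) and \eqref{low},
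$$
G(\delta kDv_l)\ge\delta^q|Dv_l|^q\Big(\frac r{|x-y|}\Big)^\sigma k^2\gamma .
$$
Applying Lemma \ref{lem-cacc} on every interval $[t_1,t]$ and dividing by $k^2|B|$, we obtain
\begin{equation}
\label{star}
\begin{split}
&\delta^2\sup_t\fint_Bv_l^2\,dx+\frac{\delta^q}{|B|}\int_{t_1}^{t_2}\!\!\iint_{2B\times2B}|Dv_l|^q\Big(\frac r{|x-y|}\Big)^\sigma d\mu\,\gamma\,dt+\delta\int v_l\,\frac{S_{\delta k}}{h(t,k)}\,d\fm\\
&\qquad\le C\delta\Big(\frac\delta{\bar\theta}+\delta^{p-1}+\varepsilon\Big)\int v_l\,d\fm+C\delta^p\,\fm\{v>l\}.
\end{split}
\end{equation}

\begin{lemma}
\label{lem-DG}
There are constants $c_0,Q>0$ such that, if $\fm\{v>l_0\}\le c_0(\delta\bar\theta)^Q$ for some $l_0\ge0$, then $v(\cdot,t)\le l_0+\frac18$ a.e. in $B$ for every $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
Since $v_l\le1$, \eqref{star} shows that its first two terms, without the factors $\delta^2$ and $\delta^q$, are at most $K\fm\{v>l\}$, where $K=C\delta^{-q-2}/\bar\theta$. Let $0\le l<l'$, let $l''$ be their midpoint, and put $e(t)=|\{v(\cdot,t)>l''\}|/|B|\le1$. The bound for the first term gives
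$$
e(t)\le4(l'-l)^{-2}K\fm\{v>l\}.
$$
Suppose that $e(t)>0$ and $v(x,t)>l'$. With $\rho=3e(t)^{1/n}r$ we have $|B_\rho(x)\cap2B|\ge e(t)|2B|\ge2e(t)|B|$. So $v(\cdot,t)\le l''$ on a subset of $B_\rho(x)\cap2B$ of measure at least $e(t)|B|$, and
$$
\int_{2B}|Dv_l|^q\Big(\frac r{|x-y|}\Big)^\sigma\frac{dy}{|x-y|^n}\ge c(l'-l)^qe(t)^{-\sigma/n}.
$$
The bound for the second term now yields
$$
\fm\{v>l'\}\le C(l'-l)^{-q-2\sigma/n}\big(K\fm\{v>l\}\big)^{1+\sigma/n}.
$$
We use this with $l_j=l_0+\frac18(1-2^{-j})$. By Lemma \ref{lem-it}, $\fm\{v>l_0+\frac18\}=0$ if $\fm\{v>l_0\}\le cK^{-1-n/\sigma}$. The conclusion holds for every $t$ because $\gamma>0$ and $v$ is continuous in time with values in $L^2(B)$.
\end{proof}

The next lemma is the central step of the paper.

\begin{lemma}
\label{lem-exp}
For every $\nu\in(0,1)$ there are $\varepsilon_1,\theta_1\in(0,1)$, and for every $\theta\in(0,\theta_1]$ there is $\delta_1\in(0,1)$, with the following property. If \eqref{T} holds with $\varepsilon\le\varepsilon_1$, and
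$$
\cM(t_1)\ge\nu,\qquad\theta\le\tau(t_1,t_2)\le\theta_1,\qquad\int_{t_1}^{t_2}f\,dt\le\delta_1k,
$$
then $u(\cdot,t_2)\ge\delta_1k$ a.e. in $\frac12B$. The numbers $\varepsilon_1,\theta_1$ depend only on $\mathbf{data},A,\nu$, and $\delta_1$ depends also on $\theta$.
\end{lemma}

\begin{proof}
If $\theta_1$ and $\delta_1$ are small, Lemma \ref{lem-M} gives $\cM\ge\nu/2$ on $[t_1,t_2]$. By \eqref{M}, $|B\cap\{u(\cdot,t)\ge\nu k/8\}|\ge\nu|B|/4$ at all these times. Hence, by \eqref{S},
$$
S_{\delta k}(t)\ge c\nu^qh(t,k)\qquad\text{for }\delta\le\nu/16 .
$$
Choose $\varepsilon_1$ small in terms of $\nu$, and let $\delta$ be small in terms of $\nu$ and $\theta$. Then the first term on the right of \eqref{star} is absorbed by half of the third term on the left.

The function $Y(l)=\int v_l\,d\fm$ is Lipschitz, with $Y(0)\le1$ and $Y'(l)=-\fm\{v>l\}$ a.e. What is left of \eqref{star} implies
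$$
Y(l)\le-C_\nu\delta^{p-1}Y'(l)\qquad\text{for a.e. }l>0 .
$$
Consequently
$$
\fm\{v>\tfrac12\}\le4Y(\tfrac14)\le4\exp\Big(-\frac{\delta^{1-p}}{4C_\nu}\Big).
$$
Since $p>1$, we can fix $\delta$ so small that the right-hand side is at most $c_0(\delta\theta)^Q$. Lemma \ref{lem-DG} gives $v\le\frac58$. At time $t_2$ this means
$$
u(\cdot,t_2)\ge\frac38\delta k-C_0\int_{t_1}^{t_2}f\,dt\qquad\text{a.e. in }\tfrac12B .
$$
It suffices to require also $\delta_1\le\frac{3\delta}{8(1+C_0)}$.
\end{proof}

Lemma \ref{lem-exp} is all that is needed for Theorem \ref{Thm1}. For the Harnack type estimates we must start from a high level on a small set, with a quantitative relation between the two. In the last two lemmas of this section we assume (H3), and we use \eqref{T} with
$$
A=\Lambda,\qquad\varepsilon=0,\qquad f=\Tail(u_-;2B).
$$
The alternative in the next proof is in the spirit of the one used by Kuusi \cite{Kuu08} for the local $p$-Laplacian.

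\begin{lemma}
\label{lem-spread}
Let $b\in(0,1)$ satisfy
\begin{equation}
\label{om}
\omega:=p-2+\frac{b\sigma}n>0 .
\end{equation}
There is $\theta_2=\theta_2(\mathbf{data},b)\in(0,1)$, and for every $\theta\in(0,\theta_2]$ there is $\delta_2=\delta_2(\mathbf{data},b,\theta)>0$, with the following property. Suppose $u\le M$ in $2B\times[t_1,t_2]$ and, for some $\lambda\ge k$,
$$
\big|\tfrac12B\cap\{u(\cdot,t_1)\ge\lambda\}\big|\ge\Big(\frac k\lambda\Big)^b|B|,\qquad\theta\le\tau(t_1,t_2)\le\theta_2,\qquad\int_{t_1}^{t_2}f\,dt\le\delta_2k .
$$
Then $u(\cdot,t_2)\ge\delta_2k$ a.e. in $\frac12B$.
\end{lemma}

\begin{proof}
Constants may depend on $b$. It is enough to find $\theta_2$ and $\nu(\theta)\in(0,1)$ such that the hypotheses, with $\theta_2$ in place of $\delta_2$, imply
\begin{equation}
\label{goal}
\cM(t_2)\ge\nu(\theta).
\end{equation}
Indeed, let $\theta_1$ correspond to $\nu(\theta/2)$ in Lemma \ref{lem-exp}, and define $t$ by $\tau(t,t_2)=\min\{\theta/2,\theta_1\}$. We then apply \eqref{goal} on $[t_1,t]$ and Lemma \ref{lem-exp} on $[t,t_2]$.

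\smallskip
\emph{Step 1: an alternative.} Let $\eta_0\in(0,2^{-n-1}]$ be a constant, independent of $\theta$, to be fixed in Step 2. If $\cM\ge\eta_0$ at some time of $[t_1,t_2]$, Lemma \ref{lem-M} gives $\cM(t_2)\ge\eta_0/2$, provided that $\theta_2$ is small in terms of $\eta_0$. This fixes $\theta_2$. From now on we may assume $\cM<\eta_0$ on $[t_1,t_2]$. Then Lemma \ref{lem-M} gives $\int_{t_1}^{t_2}S_k\,dt\le Ck$. As $U=u+k\le(u-k)_++2k$, \eqref{S} implies
\begin{equation}
\label{flux}
\int_{t_1}^{t_2}\Big(\fint_{2B}h(t,U)\,dx+f\Big)dt\le Ck,
\end{equation}
with $C$ independent of $\eta_0$.

\smallskip
\emph{Step 2: almost monotone quantities.} Put $\kappa=(1-b)/2$, so that $1-\kappa-b=\kappa$, and fix $L$ with $L^\kappa=8/\kappa$. For $j\ge1$ let $B^j=\frac12(1+\frac1j)B$. Let $\zeta_j$ be a cut-off which equals one in $B^{j+1}$, vanishes outside $B^j$ and has Lipschitz constant at most $4j^2/r$. Define
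$$
\lambda_j=L^jk,\qquad E_j(t)=k^{\kappa-1}\fint_B\Phi_{\lambda_j}(U)\zeta_j^q\,dx,\qquad e_j=\kappa L^{j\kappa-1}.
$$
By Lemma \ref{lem-flux} and \eqref{flux}, for $t_1\le t'<t''\le t_2$,
\begin{equation}
\label{mono}
E_j(t'')\ge E_j(t')+c\int_{t'}^{t''}\mathcal D_j\,dt-C_2j^{2q},
\end{equation}
where
$$
\mathcal D_j(t)=\frac{L^{-j\kappa}}{k|B|}\iint_{P_{\lambda_j}(t)}g(x,y,t,\lambda_j)\,\zeta_j(y)^q\,d\mu .
$$
Fix $J_0\ge2$ such that $C_2j^{2q}+8\le e_j/2$ for all $j\ge J_0$. For such $j$, once $E_j$ has reached $e_j$, it stays above $e_j/2$ until time $t_2$. We now set $\eta_0=\min\{2^{-n-1},L^{-J_0}\}$.

Let $N\ge0$ be given by $L^Nk\le\lambda<L^{N+1}k$. The hypothesis and \eqref{M} give $\eta_0>\cM(t_1)\ge L^{-(N+1)}$, so $N\ge J_0$. By \eqref{Phi},
\begin{equation}
\label{start}
E_N(t_1)\ge\kappa L^{N(1-\kappa)}L^{-(N+1)b}\ge e_N .
\end{equation}

\smallskip
\emph{Step 3: a lower bound for $\mathcal D_j$.} We claim that there is $J_1\ge J_0$ such that, for $j\ge J_1$,
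\begin{equation}
\label{diss}
E_{j+1}(t)\ge\tfrac12e_{j+1}\ \text{ and }\ E_j(t)\le e_j\quad\Longrightarrow\quad\mathcal D_j(t)\ge c\,e_jL^{j\omega}\gamma(t).
\end{equation}
On $\{U<\lambda_j\}$ we have $\Phi_{\lambda_{j+1}}(U)\le\frac2\kappa\Phi_{\lambda_j}(U)$. So this set contributes at most $\frac2\kappa e_j=\frac14e_{j+1}$ to $E_{j+1}(t)$. Using \eqref{Phi} and $\zeta_j=1$ in $B^{j+1}$, we deduce from the two assumptions that
$$
|B^{j+1}\cap\{U\ge\lambda_j\}|\ge cL^{-jb}|B|,\qquad|B^{j+1}\cap\{U>\lambda_j/2\}|\le C_3L^{-jb}|B| .
$$
Let $\rho=(2C_3L^{-jb})^{1/n}r$, and choose $J_1$ so that $\rho\le r/2$ for $j\ge J_1$. Each $x\in B^{j+1}$ belongs to a ball $B'\subset B^{j+1}$ of radius $\rho$, and $U\le\lambda_j/2$ on at least half of $B'$. By \eqref{low} and (H1),
$$
\int_{B'\cap\{U\le\lambda_j/2\}}g(x,y,t,\lambda_j)\frac{dy}{|x-y|^n}\ge c\,h_{B'}(t,\lambda_j)\ge cL^{jb\sigma/n}L^{j(p-1)}k\gamma .
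$$
Integrate over $x\in B^{j+1}\cap\{U\ge\lambda_j\}$. Since $-\kappa-b+b\sigma/n+p-1=\kappa+\omega$, we obtain \eqref{diss}.

\smallskip
\emph{Step 4: descent through the levels.} Let $j\ge J_1$. Suppose that $E_{j+1}(t')\ge e_{j+1}$ and that $E_j\le e_j$ on $[t',t'']$. Then \eqref{diss} applies on this interval, and \eqref{mono} gives
$$
\tau(t',t'')\le C_4L^{-j\omega}.
$$
Choose $J=J(\theta)\ge J_1$ with $C_4\sum_{j\ge J}L^{-j\omega}<\theta$. If $N>J$, then, starting from \eqref{start}, the continuous functions $E_{N-1},\dots,E_J$ successively reach $e_{N-1},\dots,e_J$ before time $t_2$. Hence in all cases $E_j(t_2)\ge e_j/2\ge8$ for $j=\min\{N,J\}$. On the other hand, \eqref{Phi} gives
$$
E_j(t_2)\le4+2L^J\,\frac{|B^j\cap\{u(\cdot,t_2)\ge k\}|}{|B|}.
$$
As $\phi\ge\frac12$ in $B^j$, \eqref{M} yields $\cM(t_2)\ge\frac12L^{-J}$. This proves \eqref{goal}.
\end{proof}

The last lemma turns a pointwise lower bound into a bound in measure. It needs no smallness of the tail of $u_+$, because a large tail is itself a source of positivity.

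\begin{lemma}
\label{lem-sup}
Assume {\rm(H3)} and {\rm(H4)}. There are $\theta_3,\eta\in(0,1)$, depending only on $\mathbf{data}$, with the following property. Let $u$ be a weak solution, continuous in $\Omega\times I$, with $0\le u\le2k$ in $2B\times[t_1,t_2]$ and $u\le M$ in $\R^n\times[t_1,t_2]$. If
$$
u(z,t_2)\ge k,\qquad\tau(t_1,t_2)=\theta_3,\qquad\int_{t_1}^{t_2}f\,dt\le\eta k,
$$
then $|B\cap\{u(\cdot,t)\ge\eta k\}|\ge\eta|B|$ for some $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
Let $\eta\le\theta_3\le2^{-n-q-3}$, and suppose that the conclusion fails. By \eqref{M}, $\cM\le3\eta\le2^{-n-1}$ on $[t_1,t_2]$. Lemma \ref{lem-M} then gives $\int_{t_1}^{t_2}S_k\,dt\le C\theta_3k$. By (H4),
$$
\tilde f:=\Tail\big((u-2k)_+;2B\big)\le CS_k .
$$
The solution $\tilde u=2k-u$ is nonnegative in $2B\times[t_1,t_2]$. It satisfies \eqref{T} at the level $2k$, with $\varepsilon=0$ and with $\tilde f$ in place of $f$. We fix $\theta_3$ so that $C_0\int_{t_1}^{t_2}\tilde f\,dt\le k/4$.

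Let $v$, $\fm$ and $\bar\theta$ be as in \eqref{v} for $\tilde u$, the level $2k$ and $\delta=1$. By (H1), $\theta_3/2\le\bar\theta\le1$. Since $v\le u/(2k)$ and $v\le0$ outside $B$,
$$
\fm\{v>\tfrac18\}\le\fm\big(\{u>k/4\}\cap(B\times[t_1,t_2])\big)\le\eta .
$$
If $\eta\le c_0(\theta_3/2)^Q$, Lemma \ref{lem-DG} gives $v\le\frac14$. At the point $(z,t_2)$ this implies $u(z,t_2)\le k/2+k/4$, a contradiction.
\end{proof}

\section{Proof of H\"older continuity and Harnack inequalities}
\label{sec5}

We prove the three estimates in the general form of Theorem \ref{Thm5}. The double phase statements follow from Lemma \ref{lem-ex}(a), because $s_1p>n(2-p)$ is equivalent to $p>2n/(n+s_1)$, and the proofs are unaffected if $\cT_{r,k}$ is replaced by a comparable quantity.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $B_R(x_0)\times[t_0-T,t_0]\Subset\Omega\times I$. We may assume that $M$ is finite and that $|u|\le M$ in this cylinder. Put $f=\Tail(M+|u|;B_R(x_0))$. Fix $\lambda\in(0,\frac14]$ with $\lambda^{-\sigma}\ge2^q$, and let $B^{(j)}=B_{\lambda^jR}(x_0)$.

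\smallskip
\emph{Step 1: the cylinders.} Let $\eta\in(0,\frac12]$, and consider any sequence with
\begin{equation}
\label{kj}
k_0=M,\qquad(1-\eta)k_j\le k_{j+1}\le k_j .
\end{equation}
Since $k_j\ge2^{-j}$, the level $k_j$ is admissible for $B^{(j)}$. Write $h_j(t)=h_{B^{(j)}}(t,k_j)$ and $\gamma_j=h_j/k_j$. By \eqref{low}, (H1) and the choice of $\lambda$,
\begin{equation}
\label{hj}
h_{j+1}\ge2h_j,\qquad\gamma_{j+1}\ge2\gamma_j .
\end{equation}
Moreover $\gamma_0\ge M^{p-2}/\Lambda$. So any interval on which $\int\gamma_j\le1$ has length at most $T_j:=\Lambda M^{2-p}2^{-j}$.

Let $A$ be the constant in \eqref{t1} below, which depends only on $\mathbf{data}$. Take $\varepsilon_1,\theta_1,\delta_1$ from Lemma \ref{lem-exp} with $\nu=2^{-n-1}$ and $\theta=\theta_1/2$. Fix $\eta\le\delta_1/2$ so that $C_5\eta^{p-1}\le\varepsilon_1$, where $C_5=C_5(\mathbf{data})$ is the constant in \eqref{t2}. Put $F_j=\int_{t_0-T_j}^{t_0}f\,dt$, and choose $j_0$ with $T_{j_0}\le T$ and $F_{j_0}\le\delta_1M$. Define
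$$
k_j=M\quad(j\le j_0),\qquad k_{j+1}=\max\{(1-\eta)k_j,\ F_{j+1}/\delta_1\}\quad(j\ge j_0).
$$
This sequence satisfies \eqref{kj} and tends to zero, and $F_j\le\delta_1k_j$ for $j\ge j_0$. For $j<j_0$ let $t^{(j)}=t_0-T$. For $j\ge j_0$ define $t^{(j)}\ge t_0-T_j$ by $\int_{t^{(j)}}^{t_0}\gamma_j\,dt=\theta_1$. By \eqref{hj}, the cylinders $Q_j=B^{(j)}\times[t^{(j)},t_0]$ are nested.

\smallskip
\emph{Step 2: decay of the oscillation.} We construct nested intervals $[l_j,l_j+2k_j]$ such that the $j$-th one contains the values of $u$ a.e. in $Q_j$. For $j\le j_0$ take $[-M,M]$. Suppose that the intervals have been found up to some $j\ge j_0$.

At time $t^{(j)}$, one of the solutions $u-l_j$ and $l_j+2k_j-u$ is at least $k_j$ on half of $\frac14B^{(j)}$. Call it $\tilde u$. It is nonnegative in $Q_j$. With $2B=B^{(j)}$ and $k=k_j$, \eqref{M} gives $\cM(t^{(j)})\ge2^{-n-1}$.

We check \eqref{T} on $[t^{(j)},t_0]$. For $i<j$ and $x\in\frac12B^{(j)}$, \eqref{up2} and \eqref{hj} give
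$$
\int_{B^{(i)}\setminus B^{(i+1)}}g(x,y,t,k_i)\frac{dy}{|x-y|^n}\le Ch_i\le C2^{i-j}h_j .
$$
Since $k_j\le k_i$, summation yields
\begin{equation}
\label{t1}
\Tail(k_j;B^{(j)})\le Ah_j+f .
\end{equation}
The intervals are nested, so $\tilde u_-\le2(k_i-k_j)\le2\min\{1,\eta(j-i)\}k_i$ in $B^{(i)}$. Outside $B^{(0)}$ we have $\tilde u_-\le M+|u|$. Therefore
\begin{equation}
\label{t2}
\Tail(\tilde u_-;B^{(j)})\le C\sum_{i<j}\big(\eta(j-i)\big)^{p-1}2^{i-j}h_j+f\le C_5\eta^{p-1}h_j+f .
\end{equation}
If $t\in[t^{(j+1)},t_0]$, then $\theta_1/2\le\int_{t^{(j)}}^t\gamma_j\le\theta_1$ by \eqref{hj}. Lemma \ref{lem-exp}, applied on $[t^{(j)},t]$, shows that $\tilde u\ge\delta_1k_j$ in $Q_{j+1}$. So the values of $u$ in $Q_{j+1}$ lie in a subinterval of $[l_j,l_j+2k_j]$ of length $(2-\delta_1)k_j\le2k_{j+1}$. We enlarge it, inside $[l_j,l_j+2k_j]$, to length $2k_{j+1}$. This completes the induction, and
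\begin{equation}
\label{osc}
\operatorname*{ess\,osc}_{Q_j}u\le2k_j\qquad\text{for all }j .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{up2}, for $j\ge j_0$,
\begin{equation}
\label{len}
\theta_1\le C(2\lambda^{-q})^j\int_{t^{(j)}}^{t_0}h_{B^{(0)}}(t,M)\,dt .
\end{equation}
Let $(x_0,t_0)$ vary in a compact set, with $R$ and $T$ fixed and small. Cover the balls $B_{R/2}(x_0)$ by finitely many balls $\frac12B'$, where each $B'$ has radius $R/4$. In view of \eqref{hint}, we see that $f$ and $h_{B^{(0)}}(\cdot,M)$ are bounded by a single integrable function of $t$. Hence $j_0$ can be chosen uniformly, $k_j\to0$ uniformly, and for each $j$ the length $t_0-t^{(j)}$ has a uniform positive lower bound. So \eqref{osc} gives a continuous representative.

If the tails belong to $L^m_{\rm loc}(I)$, then so does this majorant. By H\"older's inequality, $F_j$ decays geometrically, and hence so does $k_j$. Likewise \eqref{len} gives $t_0-t^{(j)}\ge c_1^{\,j+1}$ for some $c_1>0$. Thus \eqref{osc} is a H\"older estimate.
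\end{proof}

\begin{remark}
\label{rem-back}
The proof uses only times $t\le t_0$. The H\"older estimate at $(x_0,t_0)$ depends only on $\mathbf{data}$, $m$, $M$, $R$, $T$ and the norms of $f$ and $h_{B_R(x_0)}(\cdot,1)$ in $L^m(t_0-T,t_0)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Since $\sigma>n(2-p)$, there is $b\in(\epsilon,1)$ satisfying \eqref{om}. Let $B=B_{2r}(x_0)$ and $k'=c_*k$. If $c_*=c_*(n,\epsilon,b)\in(0,1)$ is small, there is $\lambda>0$ with
$$
\big|\tfrac12B\cap\{u(\cdot,t_0)\ge\lambda\}\big|\ge(k'/\lambda)^b|B| .
$$
Indeed, otherwise
$$
k^\epsilon\le\epsilon\int_0^\infty\lambda^{\epsilon-1}\min\{1,2^n(k'/\lambda)^b\}\,d\lambda\le C(n,\epsilon,b)(c_*k)^\epsilon,
$$
which is false for small $c_*$. Necessarily $\lambda\ge k'$. By (H1) and Lemma \ref{lem-h}, the intrinsic time $\tau$ of the ball $2B$ at the level $k'$ is comparable with $\cT_{r,k}$. So $c\theta\le\tau(t_0,t_+)\le\theta_2$ if $\theta_0$ is small. By Lemma \ref{lem-spread}, either
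$$
\int_{t_0}^{t_+}\Tail(u_-;2B)\,dt>\delta_2k'\qquad\text{or}\qquad\inf_{B_r(x_0)}u(\cdot,t_+)\ge\delta_2k' .
$$
The assertion follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
By Theorem \ref{Thm1}, $u$ is continuous. We use a point selection argument of the kind introduced by Krylov and Safonov \cite{KS80}; see also \cite{DGV12}. Fix $b\in(0,1)$ satisfying \eqref{om}, and take $\theta_3,\eta$ from Lemma \ref{lem-sup}. For a small $\varrho\in(0,1)$ define
$$
k_i=2^ik,\qquad\rho_i=\varrho\,2^{-ib/n}r,\qquad k'=\big(2^{-n}\eta^{1+b}\varrho^n\big)^{1/b}k .
$$
These choices give
\begin{equation}
\label{match}
\eta\Big(\frac{\rho_i}{2r}\Big)^n=\Big(\frac{k'}{\eta k_i}\Big)^b\qquad\text{for all }i\ge0 .
\end{equation}
Let $B=B_{2r}(x_0)$, $\gamma=h_{2B}(\cdot,k)/k$ and $\gamma'=h_{2B}(\cdot,k')/k'$. If $B'\subset2B$ has radius $2\rho_i$, then \eqref{low} and (H1) give
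\begin{equation}
\label{fast}
\frac{h_{B'}(t,k_i)}{k_i}\ge2^{i\omega}\max\big\{\varrho^{-\sigma}\gamma(t),\ c\varrho^{-\omega n/b}\gamma'(t)\big\}.
\end{equation}
With the constant $c$ from \eqref{fast}, we fix $\varrho$ so small that
\begin{equation}
\label{rho}
\sum_i2\rho_i\le r,\qquad\varrho^\sigma\sum_i2^{-i\omega}<\int_{t_-}^{t_0}\gamma\,dt,\qquad\frac{\varrho^{\omega n/b}}c\sum_i2^{-i\omega}\le\frac{\theta_2}2 .
\end{equation}
The integral here is comparable with $\cT_{r,k}(t_-,t_0)=1$, so $\varrho$ depends only on $\mathbf{data}$. Hence $\int\gamma'$ is comparable with $\cT_{r,k}$, and we can fix $\theta_0$ so that
$$
c\theta\le\int_{t_0}^{t_+}\gamma'\,dt\le\frac{\theta_2}2 .
$$
Let $\delta_2$ correspond to $c\theta$ in Lemma \ref{lem-spread}. We may assume that
\begin{equation}
\label{small}
\int_{t_-}^{t_+}\Tail(u_-;2B)\,dt\le\min\{\eta k,\delta_2k'\},
\end{equation}
since otherwise there is nothing to prove.

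Start from $(x^0,t^0)=(x_0,t_0)$. Given $(x^i,t^i)$ with $u(x^i,t^i)\ge k_i$, let $B'_i=B_{2\rho_i}(x^i)$ and define $\hat t^{\,i}<t^i$ by
$$
\frac1{k_i}\int_{\hat t^{\,i}}^{t^i}h_{B_i'}(t,k_i)\,dt=\theta_3 .
$$
If $u>2k_i$ at some point of $B_i'\times[\hat t^{\,i},t^i]$, take this point as $(x^{i+1},t^{i+1})$. Otherwise stop. By induction, \eqref{fast} and \eqref{rho} show that $B'_i\subset B_r(x_0)$, that $\hat t^{\,i}$ exists in $(t_-,t_0)$, and that $\int_{\hat t^{\,i}}^{t_0}\gamma'\,dt\le\theta_2/2$. As $u$ is locally bounded, the procedure stops at some index $i$.

Since $u_-=0$ in $2B$, we have $\Tail(u_-;B_i')\le\Tail(u_-;2B)$. Lemma \ref{lem-sup}, for the ball $\frac12B'_i$ and the level $k_i$, provides $t_*\in[\hat t^{\,i},t^i]$ with
$$
\big|\tfrac12B\cap\{u(\cdot,t_*)\ge\eta k_i\}\big|\ge\eta|B_{\rho_i}|=\Big(\frac{k'}{\eta k_i}\Big)^b|B|,
$$
where we used \eqref{match}. Furthermore $c\theta\le\int_{t_*}^{t_+}\gamma'\,dt\le\theta_2$. By \eqref{small}, Lemma \ref{lem-spread} applies on $[t_*,t_+]$ at the level $k'$, with $\lambda=\eta k_i$. It gives $u(\cdot,t_+)\ge\delta_2k'$ in $B_r(x_0)$. Since $k'/k$ depends only on $\mathbf{data}$, the proof is complete.
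\end{proof}

\section{Sharpness of the gap condition}
\label{sec6}

When \eqref{gap} fails, the $q$-phase can act much faster than the $p$-phase at small scales. We use it to carry a positive value of $u$ through a sequence of balls that shrink to the origin, and a negative value through the reflected balls. In this section constants depend only on $n,p,q,s_1,s_2$.

\begin{proof}[Proof of Theorem \ref{Thm2}]
Since $s_2q>s_1p+\alpha$, we can fix $\iota>0$ with
\begin{equation}
\label{iota}
n+s_2q-(1+\iota)(n+\alpha+s_1p)>q\iota(1+\iota).
\end{equation}
For a small $r_0>0$ put
$$
\varepsilon_j=r_j^\iota,\qquad r_{j+1}=\varepsilon_jr_j,\qquad V_j=B_{r_j}\big((3r_j,0,\dots,0)\big).
$$
With $d_j(x)=\operatorname{dist}(x,V_j\cup V_{j+1})/r_{j+1}$, let
$$
\chi_j=(1-2d_j)_+,\qquad\phi_j=\min\{1,(2-2d_j)_+\}.
$$
Both functions are supported in $B_{5r_j}(0)\cap\{x_1>0\}$, and $\phi_j=1$ on the support of $\chi_j$. The coefficients
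$$
a_j(x,y)=r_{j+1}^\alpha\big(\chi_j(x)\chi_j(y)+\chi_j(-x)\chi_j(-y)\big)
$$
satisfy \eqref{a} with $\Lambda=4$. We shall take $a=a_j$ for $t\in[t_j,t_{j+1})$, with times $0=t_0<t_1<\cdots$ chosen below.

\smallskip
\emph{Step 1: the flows.} The functional
$$
\mathcal F_j(v)=\iint_{\R^n\times\R^n}\left(\frac{|Dv|^p}{2p|x-y|^{s_1p}}+a_j\frac{|Dv|^q}{2q|x-y|^{s_2q}}\right)d\mu
$$
is convex, lower semicontinuous and densely defined on $L^2(\R^n)$. By \cite[Chapter III]{Bre73}, its gradient flow from any datum in $L^2(\R^n)$ exists and is unique. It is continuous in $L^2(\R^n)$, and locally Lipschitz after the initial time. The domain of $\mathcal F_j$ is a linear space, so for a.e. $t$,
\begin{equation}
\label{flow}
\int\partial_tu\,v\,dx+\frac12\iint g(Du)Dv\,d\mu=0\quad\text{for all }v\in L^2(\R^n)\text{ with }\mathcal F_j(v)<\infty .
\end{equation}
We start from $u(x,0)=\mathbf 1_{V_0}(x)-\mathbf 1_{V_0}(-x)$ and follow the flow of $\mathcal F_j$ on $[t_j,t_{j+1}]$. By uniqueness, $u$ is odd in $x$. Testing with $(u-1)_+$ shows that $|u|\le1$. Testing with $u$ shows that the total integral of $G(Du)$ with respect to $d\mu\,dt$ is at most $\|u(\cdot,0)\|_{L^2}^2$.

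\smallskip
\emph{Step 2: the choice of the times.} We find $t_j$ and $l_j\in[\frac12,1]$ such that
\begin{equation}
\label{ind}
\fint_{V_j}\big(l_j-u(\cdot,t_j)\big)_+^2\,dx\le\varepsilon_j .
\end{equation}
This holds for $j=0$ with $l_0=1$. Assume it for $j$, and run the flow of $\mathcal F_j$ from time $t_j$ for a duration $T_j=\varepsilon_jr_{j+1}^{s_1p}$. Put
$$
\psi=(1+l_j)\phi_j-1,\qquad w=(\psi-u)_+ .
$$
Then $0\le w\le2\phi_j$. Since $|\{\phi_j>0\}\setminus V_j|\le C\varepsilon_jr_j^n$, \eqref{ind} gives $\int w(\cdot,t_j)^2dx\le C\varepsilon_jr_j^n$.

We test \eqref{flow} with $w$. Where $a_j>0$ we have $D\psi=0$, and hence $-|Du|^{q-2}Du\,Dw\ge|Dw|^q$. For the $p$-phase we use the pointwise inequality \eqref{pt}, whose proof needs only (H1), together with
$$
\iint\frac{|D\psi|^p}{|x-y|^{s_1p}}\,d\mu\le Cr_j^nr_{j+1}^{-s_1p}.
$$
It follows that, for $t_j\le t\le t_j+T_j$,
\begin{equation}
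\label{en}
\int w(\cdot,t)^2dx+\int_{t_j}^t\iint a_j\frac{|Dw|^q}{|x-y|^{s_2q}}\,d\mu\,dt'\le C\varepsilon_jr_j^n .
\end{equation}
On $V_{j+1}\times V_j$ we have $a_j=r_{j+1}^\alpha$ and $|x-y|\le10r_j$. So there is a time $t_{j+1}\in(t_j,t_j+T_j)$ at which
$$
\fint_{V_{j+1}}\fint_{V_j}|Dw|^q\,dy\,dx\le Cr_j^{n+s_2q}\,r_{j+1}^{-n-\alpha-s_1p}\le\Big(\frac{\varepsilon_{j+1}}2\Big)^q .
$$
The last inequality follows from \eqref{iota} if $r_0$ is small. Let $\bar w=\fint_{V_j}w(\cdot,t_{j+1})\,dx$ and $l_{j+1}=l_j-\bar w$. In $V_{j+1}$ we have $(l_{j+1}-u)_+\le|w-\bar w|\le2$, so the last display gives \eqref{ind} for $j+1$. By \eqref{en}, $\bar w\le C\varepsilon_j^{1/2}$. For small $r_0$ we have $C\sum_j\varepsilon_j^{1/2}\le\frac12$, and thus $l_{j+1}\ge\frac12$.

\smallskip
\emph{Step 3: conclusion.} The times $t_j$ increase to a finite limit $t_\infty$. For each $j$, the function $u$ solves the equation with $a=0$ in $\{|x|>5r_j\}\times(t_j,t_\infty)$, and $|u|\le1$ in $\R^n$. By Theorem \ref{Thm1} and Remark \ref{rem-back}, $u(\cdot,t)$ converges locally uniformly in $\R^n\setminus\{0\}$ as $t\uparrow t_\infty$. Hence it converges in $L^2_{\rm loc}(\R^n)$, and the limit belongs to $L^2(\R^n)$ by Fatou's lemma. For $t\ge t_\infty$ we set $a=0$ and continue $u$ by the corresponding flow.

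The resulting function is bounded, is continuous in time with values in $L^2_{\rm loc}(\R^n)$, and has finite energy. Adding the weak formulations on the successive time intervals, we see that it is a weak solution in $B_{1/2}(0)\times(0,\infty)$. By \eqref{ind} and oddness, for all large $j$,
$$
\fint_{V_j}u(\cdot,t_j)\,dx\ge\frac14,\qquad\fint_{-V_j}u(\cdot,t_j)\,dx\le-\frac14 .
$$
These averages are continuous in time. Therefore the essential oscillation of $u$ is at least $\frac12$ in every neighbourhood of $(0,t_\infty)$.
\end{proof}

\end{document}
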